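\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Asup}{{\rm(A2$^\vee$)}}
\newcommand{\Ainf}{{\rm(A2$^\wedge$)}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cconv}{\overline{conv}}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
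\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Recovery of monotone processes in lattices with a measurable order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nondecreasing process in a complete lattice is the conditional infimum of its final value precisely when it admits no sure improvement. Larsson proved this assuming that the order and the countable lattice operations are measurable, and that the lattice carries a strictly increasing real-valued function. We show that this function is never needed, and neither is measurability of infima. If the lattice is a standard Borel space, measurability of the order is the only assumption required. A counterexample shows that the last statement fails for general $\sigma$-algebras. We also characterize the standard Borel lattices in which all conditional infima are measurable. Examples include convex hulls of martingales in Banach spaces and ranges of sticky processes in Polish spaces.
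\end{abstract}

\section{Introduction}

Let $M$ be a real c\`adl\`ag martingale, and let $U_t$ be the smallest interval containing $M_s$ for all $s\le t$. This interval may or may not contain its endpoints. A martingale cannot be certain to reach a level different from its present one, and it follows that $U_t$ is the largest $\Fcal_t$-measurable interval that is almost surely contained in $U_T$. In symbols,
\begin{equation}\label{eq:intro}
U_t=\bigwedge[U_T\mid\Fcal_t],\qquad t\le T.
\end{equation}
The right-hand side is a conditional infimum in the lattice of intervals, and \eqref{eq:intro} recovers the process from its final value.

\citet{L18} developed a general theory of such identities. He considers a complete lattice $S$ with a $\sigma$-algebra, and assumes that (A1) the order is measurable, (A2) countable suprema and infima are measurable, and (A3) there is a strictly increasing measurable map $\phi\colon S\to\R$. His main result, Theorem~2.12 there, says that a nondecreasing process is recovered by conditional infima if and only if it admits no sure improvement. The map $\phi$ is at the base of the theory, because conditional infima are constructed by maximizing $\E[\phi(Z)]$ over lower bounds $Z$. Yet even the lattice of intervals has no such map: the numbers $\phi((-\infty,x))<\phi((-\infty,x])$, $x\in\R$, would bound uncountably many disjoint open intervals.

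In this paper we determine which of the assumptions are needed. There are three main findings.

First, (A3) can be deleted, along with the half of (A2) that concerns infima. If the order and countable suprema are measurable, then every family of random elements has an essential supremum (Theorem~\ref{T:esssup}). Conditional infima therefore exist, and the recovery theorem holds (Theorem~\ref{T:recovery}). The proof replaces maximization by a Baire category argument.

Second, if $S$ is a standard Borel space, then the recovery theorem holds under (A1) alone. The reason is that every probability measure on $S$ has a greatest almost sure lower bound (Theorem~\ref{T:law}), so the conditional infimum can be read off from the conditional distribution. The map so obtained is always measurable if and only if the countable infimum map is universally measurable (Theorem~\ref{T:criterion}). We do not know whether this last property can be proved outright; see Remark~\ref{R:open}. The recovery theorem does not depend on it.

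Third, (A1) alone is not enough in general. There is a lattice satisfying (A1), (A3), and the infimum half of (A2), in which both the existence of conditional infima and the recovery theorem fail (Proposition~\ref{P:counter}). Its $\sigma$-algebra is obtained from a standard Borel one by adding a single set. Nor can (A1) be dropped from the first result (Example~\ref{E:noA1}).

Real-valued conditional infima are studied by \citet{BCJ03}, and a version for Riesz spaces by \citet{ABCM23}. \citet{KL13} treat essential suprema for partial orders represented by countably many utility functions; such orders satisfy (A3). For random closed sets the conditional infimum is the conditional core of \citet{LM17}, whose existence proof uses the metric of the underlying space. Our proofs borrow from descriptive set theory. The idea of applying Baire category to sequences from a possibly uncountable discrete set is the one behind the Borel diagonalization theorem of \citet{F81}; here it is applied to sequences of random elements. Theorem~\ref{T:law} rests on a theorem of \citet{M67}. The conditions in the recovery theorem are Larsson's, and the passage from existence to recovery follows his argument.

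The paper proceeds as follows. Section~\ref{S:CI} constructs conditional infima and proves the recovery theorem. Section~\ref{S:counter} contains the counterexamples. Section~\ref{S:further} treats several set-valued processes, including \eqref{eq:intro}. The facts about lattices of closed sets that are needed there are collected in Section~\ref{S:closed}.

\subsection{Remarks on notation}

We work on a probability space $(\Omega,\Fcal,\P)$ with a filtration $(\Fcal_t)_{t\ge0}$. Completeness and right-continuity of the filtration are assumed only in Section~\ref{S:further}. A relation holds almost surely on $A$ if the points of $A$ where it fails are contained in a nullset; this does not require the quantities involved to be measurable. Relations between random quantities are meant in this sense. Numbered statements of \citet{L18} refer to the arXiv version.

\section{Conditional infimum}\label{S:CI}

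Let $(S,\le)$ be a complete lattice with least element $-\infty$ and greatest element $+\infty$, and let $\Scal$ be a $\sigma$-algebra on $S$. A random element is a measurable map $\Omega\to S$. The sequence space $S^\infty$ carries the product $\sigma$-algebra. We refer to the following conditions.
\begin{itemize}[leftmargin=4.5em]
\item[(A1)] The set $\{(x,y)\colon x\le y\}$ belongs to $\Scal\otimes\Scal$.
\item[\Asup] The map $(x_n)\mapsto\sup_nx_n$ from $S^\infty$ to $S$ is measurable.
\item[\Ainf] The map $(x_n)\mapsto\inf_nx_n$ from $S^\infty$ to $S$ is measurable.
\item[(A3)] There is a measurable $\phi\colon S\to\R$ with $\phi(x)<\phi(y)$ whenever $x<y$.
\item[(B)] $(S,\Scal)$ is a standard Borel space.
\end{itemize}
Condition (A2) means that both \Asup\ and \Ainf\ hold. {\em For the remainder of this section we assume} (A1). Any other condition will be stated when it is used.

\begin{example}\label{E:intervals}
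Let ${\rm INT}(\R)$ be the set of all intervals in $\R$, including $\emptyset$, ordered by inclusion. A nonempty interval is coded by its endpoints in $[-\infty,\infty]$ and two bits that record whether they belong to it. This gives a standard Borel structure for which {\rm(A1)} holds. The supremum of a sequence is the convex hull of its union, and the infimum is its intersection. Their codes are Borel functions of the codes of the terms, so {\rm(A2)} holds. We have seen that {\rm(A3)} fails.
\end{example}

\begin{example}\label{E:rotation}
Let $\T=\R/{\mathbb Z}$, fix an irrational $\alpha$, and let $S=\T\cup\{-\infty,+\infty\}$ with its Borel sets. For $x,y\in\T$ declare $x\le y$ if $y=x+n\alpha$ for some integer $n\ge0$. A nonempty subset of $S$ either has a greatest element or has supremum $+\infty$, and similarly for infima. Hence $S$ is a complete lattice satisfying {\rm(A1)} and {\rm(A2)}. If $X$ is uniform on $\T$, then $X<X+\alpha$, although the two have the same law. Thus no functional of the law can take over the role of $\E[\phi(X)]$.
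\end{example}

What remains of (A3) under (A1) is a map that is injective, but need not be monotone.

\begin{lemma}\label{L:psi}
There is an injective measurable map $\psi\colon S\to[0,1]$.
\end{lemma}

\begin{proof}
By (A1) there are sets $B_1,B_2,\ldots\in\Scal$, generating a $\sigma$-algebra $\Scal_0$, such that the order belongs to $\Scal_0\otimes\Scal_0$. Each section $\{z\colon x\le z\}$ then lies in $\Scal_0$. If $x$ and $y$ belong to the same sets $B_k$, they belong to the same members of $\Scal_0$, so $x\le y$ and $y\le x$. We may therefore take $\psi=\sum_k3^{-k}{\bf 1}_{B_k}$.
\end{proof}

\subsection{Lattices with measurable suprema}

Call a map from a complete metric space to a metric space {\em generically continuous} if its restriction to some dense $G_\delta$ set is continuous. The next lemma is a classical argument of Baire. We include it to make clear that neither space has to be separable.

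\begin{lemma}\label{L:Baire}
A pointwise limit of a sequence of generically continuous maps is generically continuous.
\end{lemma}

\begin{proof}
Let $F_n\to F$ pointwise, let $\rho$ be the metric of the target space, and let $G$ be a dense $G_\delta$ set to which all $F_n$ restrict continuously. Then $G$ is a Baire space. For $\varepsilon>0$, the sets
\[
C_m=\{\xi\in G\colon \rho(F_m(\xi),F_n(\xi))\le\varepsilon\text{ for all }n\ge m\},\qquad m\in\N,
\]
are closed in $G$ and cover $G$. The union $O_\varepsilon$ of their interiors relative to $G$ is therefore open and dense in $G$. Since $\rho(F,F_m)\le\varepsilon$ on $C_m$, each $\xi\in O_\varepsilon$ satisfies $\limsup\rho(F(\eta),F(\xi))\le2\varepsilon$ as $\eta\to\xi$ in $G$. So the restriction of $F$ to the dense $G_\delta$ set $\bigcap_kO_{1/k}$ is continuous.
\end{proof}

\begin{theorem}[Essential supremum]\label{T:esssup}
Assume \Asup. Every nonempty family $\Lcal$ of random elements of $S$ contains a sequence $(X_n)$ such that $X\le\sup_nX_n$ almost surely for each $X\in\Lcal$.
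\end{theorem}

\begin{proof}
Let $\Sigma=\Lcal^\N$, and let the distance between two different sequences be $2^{-k}$, where $k$ is the first index at which they differ. This is a complete metric. For a bounded measurable $f\colon S^\infty\to\R$, define
\[
F_f\colon\Sigma\to L^1(\P),\qquad F_f(\xi)=f(X_1,X_2,\ldots)\quad\text{for }\xi=(X_1,X_2,\ldots).
\]
Let $\Hcal$ be the vector space of those $f$ for which $F_f$ is generically continuous. If $f$ depends on finitely many coordinates, then $F_f$ is locally constant, so $f\in\Hcal$. By dominated convergence and Lemma~\ref{L:Baire}, $\Hcal$ is closed under bounded pointwise limits of sequences. The monotone class theorem shows that $\Hcal$ contains every bounded measurable $f$. In particular, with $\psi$ from Lemma~\ref{L:psi}, the map
\[
F(\xi)=\psi(\sup\nolimits_nX_n)
\]
restricts continuously to some dense $G_\delta$ set $G\subseteq\Sigma$.

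We claim that $F$ is constant on $G$. Pick $\xi,\eta\in G$, and let $u_k$ and $v_k$ consist of their first $k$ terms. The concatenation maps $\zeta\mapsto(u_k,v_k,\zeta)$ and $\zeta\mapsto(v_k,u_k,\zeta)$ are homeomorphisms of $\Sigma$ onto open subsets of $\Sigma$. The two inverse images of $G$ are thus dense $G_\delta$ sets, and have a common point $\zeta_k$. A supremum does not depend on the order of its terms, so
\[
F(u_k,v_k,\zeta_k)=F(v_k,u_k,\zeta_k).
\]
The two arguments lie in $G$ and converge to $\xi$ and $\eta$, respectively. Hence $F(\xi)=F(\eta)$.

Since $\psi$ is injective, any two sequences in $G$ have almost surely the same supremum. Fix $(X_n)\in G$. Given $X\in\Lcal$, density provides a sequence $(Y_n)\in G$ with $Y_1=X$. Then $X\le\sup_nY_n=\sup_nX_n$ almost surely.
\end{proof}

Let $X$ be a random element and $\Ecal\subseteq\Fcal$ a sub-$\sigma$-algebra. The $\Ecal$-measurable random elements $Z\le X$ include the constant $-\infty$, and under \Asup\ they are closed under countable suprema. Applying the theorem to this family gives the following.

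\begin{corollary}\label{C:exist}
Under \Asup, every random element $X$ has a greatest $\Ecal$-measurable lower bound, which is unique up to a nullset.
\end{corollary}

As in \citet{L18}, this lower bound is called the {\em conditional infimum} and is written $\bigwedge[X\mid\Ecal]$.

\begin{remark}
Section~2 of \citet{L18} uses {\rm(A3)} only to prove Lemma~2.5 there, which is contained in Theorem~\ref{T:esssup}. His rules of calculation, right-continuous versions, and optional stopping (Lemmas~2.8--2.10) are therefore available under {\rm(A1)} and {\rm(A2)} alone. We will not rely on them.
\end{remark}

\subsection{Standard Borel lattices}

We now assume (B), and make no measurability assumption on the lattice operations. Two classical results will be used.

The first is the measurable selection theorem; see \citet[III.44--45]{DM78}. If $\Gamma\in\Ecal\otimes\Scal$, then the projection of $\Gamma$ onto $\Omega$ belongs to the completion of $\Ecal$, and there is an $\Ecal$-measurable $Y$ with $(\omega,Y(\omega))\in\Gamma$ for almost every $\omega$ in the projection.

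The second is due to \citet{M67}. If $\nu$ is a nonatomic probability measure on a standard Borel space and $(\nu\otimes\nu)(R)=1$, then there is a set $C$ of cardinality $\mathfrak c=2^{\aleph_0}$ such that $(x,y)\in R$ for all distinct $x,y\in C$. (The case of Lebesgue measure implies the general case by \citealp[Theorem~17.41]{K95}.)

Let $\Pcal(S)$ be the standard Borel space of probability measures on $S$. For $\mu\in\Pcal(S)$ set
\[
L(\mu)=\{z\in S\colon z\le x\text{ for $\mu$-almost every }x\},\qquad \iota(\mu)=\sup L(\mu).
\]
The set $\{(\mu,z)\colon z\in L(\mu)\}$ is Borel by (A1) and \citet[Theorem~17.25]{K95}. Each $z\in L(\mu)$ comes with its own exceptional nullset, so it is not evident that the supremum is again a lower bound.

\begin{theorem}\label{T:law}
Assume {\rm(B)}. Then $\iota(\mu)\in L(\mu)$ for every $\mu\in\Pcal(S)$. Hence $L(\mu)=\{z\colon z\le\iota(\mu)\}$.
\end{theorem}

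\begin{proof}
Suppose that the Borel set $D=\{x\colon\iota(\mu)\not\le x\}$ has positive measure. A point $x$ lies in $D$ exactly when $z\not\le x$ for some $z\in L(\mu)$. In particular $D$ contains no atom of $\mu$, so $\nu=\mu(\,\cdot\mid D)$ is nonatomic. Measurable selection gives a Borel map $g\colon S\to S$ such that $g(x)\in L(\mu)$ and $g(x)\not\le x$ for $\nu$-almost every $x$. Since $\nu\ll\mu$, Fubini's theorem shows that
\[
R=\{(x,y)\colon g(x)\not\le x\text{ and }g(x)\le y\}
\]
has full $\nu\otimes\nu$-measure. Let $C$ be the set given by Mycielski's theorem. For $x,y\in C$ we then have $g(x)\le y$ if and only if $x\ne y$.

For an arbitrary subset $A\subseteq C$, completeness of the lattice allows us to form $s_A=\sup\{g(x)\colon x\in A\}$. A point $y\in C$ satisfies $s_A\le y$ if and only if $y\notin A$. Thus $A\mapsto s_A$ is injective, and $S$ has at least $2^{\mathfrak c}$ elements. This is impossible for a standard Borel space.
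\end{proof}

\begin{definition}\label{D:Borel}
Assume {\rm(B)}. Let $\kappa\colon\Omega\to\Pcal(S)$ be a regular conditional distribution of $X$ given $\Ecal$. The conditional infimum of $X$ given $\Ecal$ is $\bigwedge[X\mid\Ecal]=\iota(\kappa)$.
\end{definition}

This map is unique up to a nullset, but we do not claim that it is measurable. The next lemma shows that it has the expected order properties regardless, and that the two constructions agree when both apply.

\begin{lemma}[Properties of the conditional infimum]\label{L:prop}
Assume \Asup\ or {\rm(B)}, and let $V=\bigwedge[X\mid\Ecal]$. Let $Z$ be an $\Ecal$-measurable random element.
\begin{enumerate}
\item\label{prop:below} $V\le X$.
\item\label{prop:iff} $Z\le X$ if and only if $Z\le V$.
\item\label{prop:improve} If $Z\le X$ and $Z$ is not almost surely equal to $V$, then there is an $\Ecal$-measurable $Y$ with $Z\le Y\le X$ and $\P(Z<Y)>0$.
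\end{enumerate}
In particular, $Z$ is the greatest $\Ecal$-measurable lower bound of $X$ if and only if $Z=V$ almost surely.
\end{lemma}

\begin{proof}
If $V$ is given by Corollary~\ref{C:exist}, everything is immediate, with $Y=V$ in~\ref{prop:improve}. So let $V=\iota(\kappa)$.

\ref{prop:below}: The set $N=\{(\mu,x)\colon\iota(\mu)\not\le x\}$ is the projection of the Borel set $\{(\mu,x,z)\colon z\in L(\mu),\,z\not\le x\}$. It is therefore analytic, and measurable for the law of $(\kappa,X)$. This law is $Q(d\mu)\mu(dx)$, where $Q$ is the law of $\kappa$. By Theorem~\ref{T:law} the section of $N$ at any $\mu$ is $\mu$-null. Every Borel subset of $N$ is thus null, and so is $N$.

\ref{prop:iff}: We have $\P(Z\le X)=\E[\kappa(\{x\colon Z\le x\})]$. This equals one if and only if $Z\in L(\kappa)$ almost surely, which by Theorem~\ref{T:law} means $Z\le V$.

\ref{prop:improve}: The set $\Gamma=\{(\omega,y)\colon y\in L(\kappa(\omega)),\,Z(\omega)<y\}$ belongs to $\Ecal\otimes\Scal$. By Theorem~\ref{T:law} its projection is $\{Z<V\}$, which by~\ref{prop:iff} is not null. Let $Y_0$ be a measurable selection. Put $Y=Y_0$ where $(\omega,Y_0(\omega))\in\Gamma$, and $Y=Z$ elsewhere. Then $Z\le Y\le V$ and $\P(Z<Y)>0$.

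The last assertion follows from \ref{prop:iff} and \ref{prop:improve}.
\end{proof}

It remains to say when Definition~\ref{D:Borel} produces a measurable map. A map between standard Borel spaces is {\em universally measurable} if, for every probability measure on its domain, it agrees almost everywhere with a Borel map.

\begin{theorem}\label{T:criterion}
Assume {\rm(B)}. The following are equivalent:
\begin{enumerate}
\item\label{crit:exist} On every probability space, every random element of $S$ has a greatest $\Ecal$-measurable lower bound for every sub-$\sigma$-algebra $\Ecal$.
\item\label{crit:um} The map $(x_n)\mapsto\inf_nx_n$ is universally measurable.
\end{enumerate}
If they hold, and if $X_1,X_2,\ldots$ are conditionally independent given $\Ecal$, each with the same conditional distribution as $X$, then
\begin{equation}\label{eq:iid}
\bigwedge[X\mid\Ecal]=\inf_nX_n.
\end{equation}
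\end{theorem}

Formulas like \eqref{eq:iid} are known for real random variables and for random sets; see \citet{BCJ03} and \citet{HSC14}.

\begin{proof}
\ref{crit:exist} $\Rightarrow$ \ref{crit:um}: Let $\nu$ be a probability measure on $S^\infty$. Take $\Omega=S^\infty\times\N$ with the measure $\nu\otimes\sum_{n\ge1}2^{-n}\delta_n$. Let $\Ecal$ be generated by the first coordinate $x=(x_n)$, and let $X(x,n)=x_n$. Then $\kappa=\sum_n2^{-n}\delta_{x_n}$, so $\iota(\kappa)=\inf_nx_n$. By \ref{crit:exist} and Lemma~\ref{L:prop}, this is $\nu$-almost everywhere equal to a Borel function of $x$.

\ref{crit:um} $\Rightarrow$ \ref{crit:exist}: Given $X$ and $\Ecal$, let $Q$ be the law of $\kappa$, and write $\mu^\infty$ for the product measure on $S^\infty$. Apply \ref{crit:um} to $\int\mu^\infty Q(d\mu)$. This gives a Borel map $g\colon S^\infty\to S$ and a Borel set $B$ such that $g(x)=\inf_nx_n$ on $B$, and $\mu^\infty(B)=1$ for $Q$-almost every $\mu$.

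Fix such a $\mu$. Each finite permutation of coordinates preserves both $\mu^\infty$ and the infimum, and hence leaves $g$ unchanged almost everywhere. By the Hewitt--Savage zero--one law, $\psi\circ g$ is almost everywhere constant, so $g$ is almost everywhere equal to some $c\in S$. Since $c\le x_1$ almost everywhere, $c\le\iota(\mu)$. Since $\iota(\mu)\le x_n$ almost everywhere for each $n$, also $\iota(\mu)\le c$. Thus
\begin{equation}\label{eq:g}
g=\iota(\mu)\quad\text{$\mu^\infty$-almost everywhere},
\end{equation}
and consequently $\psi(\iota(\mu))=\int\psi\circ g\,d\mu^\infty$.

The integral is a Borel function of $\mu$, and the injective Borel map $\psi$ has Borel range and Borel inverse \citep[Corollary~15.2]{K95}. So $\iota$ agrees $Q$-almost everywhere with a Borel map $\iota_0$. By Lemma~\ref{L:prop}, $\iota_0(\kappa)$ is the greatest $\Ecal$-measurable lower bound of $X$.

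Finally, $(\kappa,(X_n))$ has law $Q(d\mu)\mu^\infty(dx)$, so \eqref{eq:g} gives $\inf_nX_n=g((X_n))=\iota_0(\kappa)$ almost surely. This is \eqref{eq:iid}.
\end{proof}

\begin{remark}\label{R:open}
The conditions of Theorem~\ref{T:criterion} hold under \Ainf, and by Corollary~\ref{C:exist} also under \Asup. In general, the graph of the infimum map is coanalytic, so inverse images of Borel sets are $\mathbf\Sigma^1_2$. Under Martin's axiom and the negation of the continuum hypothesis, such sets are universally measurable \citep{MS70}. It is thus consistent with ZFC that the conditions hold for every lattice satisfying {\rm(A1)} and {\rm(B)}. We have not been able to decide whether this is a theorem of ZFC. No other statement in this paper involves additional axioms.
\end{remark}

\subsection{The recovery theorem}

A nondecreasing $S$-valued process $U$ is called right-continuous if $U_t(\omega)=\inf_{s>t}U_s(\omega)$ for all $t$ and $\omega$. Its final value is $U_\infty=\sup_tU_t$, which is automatically a random element under \Asup. We can now state our main result.

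\begin{theorem}[Recovery of monotone processes]\label{T:recovery}
Let $S$ be a complete lattice satisfying {\rm(A1)} and at least one of \Asup\ and {\rm(B)}. Let $U$ be an adapted, nondecreasing, right-continuous process whose final value $U_\infty$ is a random element. The following are equivalent:
\begin{enumerate}
\item\label{rec:1} For each $t\ge0$, $U_t=\bigwedge[U_\infty\mid\Fcal_t]$.
\item\label{rec:2} If $\tau$ is a stopping time, $Y\le U_\infty$ is $\Fcal_\tau$-measurable, and $U_\tau<Y$ on $\{\tau<\infty\}$, then $\tau=\infty$ almost surely.
\item\label{rec:3} If $\tau$ is a stopping time, $Y$ is $\Fcal_\tau$-measurable, and $U_\tau<Y$ on $\{U_\tau<+\infty\}$, then $\P(Y\le U_\infty\mid\Fcal_\tau)<1$ on $\{U_\tau<+\infty\}$.
\item\label{rec:4} If $t\ge0$ and $Y$ is $\Fcal_t$-measurable with $U_t\le Y\le U_\infty$, then $Y=U_t$.
\end{enumerate}
\end{theorem}

Conditions \ref{rec:1}--\ref{rec:3} are those of \citet[Theorem~2.12]{L18}: \ref{rec:2} rules out sure improvements, and \ref{rec:3} is a lattice form of stickiness. Condition~\ref{rec:4} says that deterministic times suffice. By Lemma~\ref{L:prop}, \ref{rec:1} always means that $U_t$ is the greatest $\Fcal_t$-measurable lower bound of $U_\infty$, whichever construction is used. Without \Ainf\ we do not know that $U_\tau$ is measurable, and the proof is arranged so that this does not matter.

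\begin{proof}
\ref{rec:1} $\Rightarrow$ \ref{rec:2} and \ref{rec:3}: Let $\tau$ be a stopping time, $A\in\Fcal_\tau$, and $Y$ an $\Fcal_\tau$-measurable random element. We claim that
\begin{equation}\label{eq:stop}
Y\le U_\infty\text{ on }A\qquad\Longrightarrow\qquad Y\le U_\tau\text{ on }A.
\end{equation}
For rational $q\ge0$, let $Y_q=Y$ on $A\cap\{\tau\le q\}$ and $Y_q=-\infty$ elsewhere. This is an $\Fcal_q$-measurable lower bound of $U_\infty$, so $Y_q\le U_q$ by \ref{rec:1} and Lemma~\ref{L:prop}\ref{prop:iff}. Outside a single nullset, we thus have $Y\le U_q$ on $A$ for every rational $q>\tau$. Where $\tau$ is finite, the infimum of these $U_q$ is $U_\tau$. Where $\tau=\infty$ there is nothing to prove. This establishes \eqref{eq:stop}.

In the situation of \ref{rec:2}, take $A=\Omega$. Then $U_\tau<Y\le U_\tau$ on $\{\tau<\infty\}$, so this event is null. In the situation of \ref{rec:3}, take $A=\{\P(Y\le U_\infty\mid\Fcal_\tau)=1\}$. Then $U_\tau<Y\le U_\tau$ on $A\cap\{U_\tau<+\infty\}$, so this set is null.

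\ref{rec:2} $\Rightarrow$ \ref{rec:4}: Let $t$ and $Y$ be as in \ref{rec:4}, and set $A=\{U_t<Y\}\in\Fcal_t$. Apply \ref{rec:2} to the stopping time that equals $t$ on $A$ and $\infty$ elsewhere. This gives $\P(A)=0$.

\ref{rec:3} $\Rightarrow$ \ref{rec:4}: With the same $A$, let $Y'=Y$ on $A$ and $Y'=+\infty$ elsewhere. Then $U_t<Y'$ on $\{U_t<+\infty\}$. On the subset $A$ of this event, $\P(Y'\le U_\infty\mid\Fcal_t)=1$. So \ref{rec:3} with $\tau=t$ gives $\P(A)=0$.

\ref{rec:4} $\Rightarrow$ \ref{rec:1}: Apply Lemma~\ref{L:prop}\ref{prop:improve} with $Z=U_t$ and $X=U_\infty$.
\end{proof}

\section{Counterexamples}\label{S:counter}

One would like to have Theorem~\ref{T:recovery} under (A1) alone, for an arbitrary $\sigma$-algebra. This is false, even if all of Larsson's assumptions except \Asup\ are retained.

\begin{proposition}\label{P:counter}
There is a complete lattice with a countably generated $\sigma$-algebra satisfying {\rm(A1)}, \Ainf, and {\rm(A3)}, and an adapted, nondecreasing, right-continuous process $U$ in it, with the following properties. The final value $U_\infty$ is a random element, and conditions \ref{rec:2}--\ref{rec:4} of Theorem~\ref{T:recovery} hold, but $U_\infty$ has no greatest $\Fcal_0$-measurable lower bound.
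\end{proposition}

\begin{proof}
Let $S$ consist of $-\infty$, $+\infty$, and distinct points $a_u,b_u,c_u$ for $u\in[0,1]$. Apart from $-\infty$ being least and $+\infty$ greatest, the only strict relations are $a_u<c_u$ and $b_u<c_u$. A nonempty subset of $S$ either has a least element or has infimum $-\infty$, so $S$ is a complete lattice.

Let $\Scal_0$ be the Borel $\sigma$-algebra of $S$, viewed as three unit intervals and two points. Choose $N\subseteq[0,1]$ such that both $N$ and its complement have inner Lebesgue measure zero. Let $\Scal$ be generated by $\Scal_0$ and the set $\{c_u\colon u\in N\}$. Condition (A1) holds already for $\Scal_0$. The infimum of a sequence is its first least term if there is one, and $-\infty$ otherwise, which gives \Ainf. For (A3), assign the values $0,1,1,2,3$ to $-\infty,a_u,b_u,c_u,+\infty$.

Let $\Omega=[0,1]$, let $\Ecal$ be its Borel $\sigma$-algebra, and let $\Fcal$ be generated by $\Ecal$ and $N$. With $\lambda$ denoting Lebesgue measure, the formula
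\[
\P\big((B_1\cap N)\cup(B_2\setminus N)\big)=\tfrac12\lambda(B_1)+\tfrac12\lambda(B_2),\qquad B_1,B_2\in\Ecal,
\]
gives a well-defined probability measure on $\Fcal$. For $t<1$ set $\Fcal_t=\Ecal$ and $U_t(u)=a_u$. For $t\ge1$ set $\Fcal_t=\Fcal$ and $U_t(u)=c_u$. The process $U$ is adapted, nondecreasing, and right-continuous, and $U_\infty=U_1$. The filtration is right-continuous as well.

The key observation is that
\begin{equation}\label{eq:key}
\P(Y=U_\infty)=0\quad\text{for every $\Ecal$-measurable random element }Y.
\end{equation}
Indeed, $B=\{u\colon Y(u)=c_u\}$ is Borel because $Y$ is $(\Ecal,\Scal_0)$-measurable. Moreover, $B\cap N=B\cap Y^{-1}(\{c_v\colon v\in N\})$ is Borel, and hence so is $B\setminus N$. Both are null by the choice of $N$.

The maps $u\mapsto a_u$ and $u\mapsto b_u$ are $\Fcal_0$-measurable lower bounds of $U_\infty$. A greatest one would dominate both, and so would equal $U_\infty$ almost surely. This contradicts \eqref{eq:key}.

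Finally, let $\tau$ be a stopping time, $A\in\Fcal_\tau$, and $Y$ an $\Fcal_\tau$-measurable random element with $U_\tau<Y\le U_\infty$ on $A$. The event $A\cap\{\tau\ge1\}$ is null, since $U_\tau=U_\infty$ there. On $A\cap\{\tau<1\}$ we must have $Y=U_\infty$. This event lies in $\Ecal$ and the restriction of $Y$ to it is $\Ecal$-measurable, so it is null by \eqref{eq:key}. Hence $\P(A)=0$. Conditions \ref{rec:2}, \ref{rec:3}, and \ref{rec:4} follow by taking for $A$ the events $\{\tau<\infty\}$, $\{\P(Y\le U_\infty\mid\Fcal_\tau)=1\}$, and $\{U_t<Y\}$, respectively.
\end{proof}

Assumption (A1) follows from \Asup\ and (A3), since $x\le y$ if and only if $\phi(x\vee y)=\phi(y)$. Once (A3) is removed, it cannot be omitted.

\begin{example}\label{E:noA1}
Let $S$ be the lattice of all subsets of $[0,1]$, with the $\sigma$-algebra generated by the sets $\{A\colon u\in A\}$, $u\in[0,1]$. Then {\rm(A2)} holds. Let $\Omega=[0,1]$ with Lebesgue measure, and consider the random element $X(\omega)=[0,1]\setminus\{\omega\}$. A constant $Z\in S$ satisfies $Z\subseteq X$ almost surely if and only if $Z$ is a Lebesgue nullset. There is no largest nullset, so $X$ has no conditional infimum given the trivial $\sigma$-algebra.
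\end{example}

\section{Further examples of recovery of monotone processes}\label{S:further}

In this section the filtration satisfies the usual conditions. We fix $T<\infty$ and apply Theorem~\ref{T:recovery} to processes stopped at $T$, in each case by verifying condition~\ref{rec:4}. Besides ${\rm INT}(\R)$, we use the lattices ${\rm CL}(\Xcal)$ of closed sets and ${\rm CO}(E)$ of closed convex sets described in Section~\ref{S:closed}.

\subsection{Convex hulls of martingales}

\citet[Proposition~5.1]{L18} recovers the closed convex hull of a sticky process in $\R^d$. Martingales need not be sticky, but their hulls can be recovered nonetheless, in any dimension. The following lemma is the argument behind his Proposition~4.1.

\begin{lemma}\label{L:mart}
Let $M$ be a real c\`adl\`ag martingale, $t\le T$, and $A\in\Fcal_t$. If an $\Fcal_t$-measurable random variable $b$ satisfies $M_t<b\le\sup_{t\le s\le T}M_s$ on $A$, then $\P(A)=0$.
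\end{lemma}

\begin{proof}
For rational $c$, let $A_c=A\cap\{M_t<c<b\}$ and $\sigma=\inf\{s\ge t\colon M_s>c\}\wedge T$. On $A_c$ we have $M_\sigma\ge c>M_t$, while $\E[(M_\sigma-M_t){\bf 1}_{A_c}]=0$. So every $A_c$ is null.
\end{proof}

\begin{proposition}
Let $M$ be a real c\`adl\`ag martingale and $U_t=\conv\{M_s\colon s\le t\}$. Then \eqref{eq:intro} holds in ${\rm INT}(\R)$.
\end{proposition}

\begin{proof}
The endpoints of $U_t$ are $\Fcal_t$-measurable. The event that a given endpoint is attained is the projection of a set in ${\mathcal B}([0,t])\otimes\Fcal_t$, so $U$ is adapted. A point that lies strictly above, or strictly below, all $M_s$ with $s\le t$ continues to do so for a short time after $t$. Hence $U$ is right-continuous.

Let $Y$ be $\Fcal_t$-measurable with $U_t\subseteq Y\subseteq U_T$. Let $A\in\Fcal_t$ be the event that $Y$ contains a point strictly above all points of $U_t$. Every such point belongs to $U_T$, and so is at most $M_s$ for some $s\in(t,T]$. Lemma~\ref{L:mart} with $b=\sup Y$ gives $\P(A)=0$. Applying this also to $-M$, we get $Y=U_t$.
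\end{proof}

\begin{proposition}
Let $M$ be a c\`adl\`ag martingale in a separable Banach space $E$, and $U_t=\cconv\{M_s\colon s\le t\}$. Then \eqref{eq:intro} holds in ${\rm CO}(E)$.
\end{proposition}

\begin{proof}
The set $U_t$ is the supremum of the singletons $\{M_s\}$ with $s=t$ or $s<t$ rational, so $U$ is adapted by Lemma~\ref{L:closed}. For $s>t$, every point of $U_s$ is within distance $\sup_{t\le r\le s}\|M_r-M_t\|$ of $U_t$, so $U$ is right-continuous. Also, $U_t$ is compact, being the closed convex hull of a relatively compact set.

Let $(\ell_k)$ be weak$^*$ dense in the unit ball of $E^*$, and let $Y$ be $\Fcal_t$-measurable with $U_t\subseteq Y\subseteq U_T$. The random variables $b_k=\sup_Y\ell_k$ are $\Fcal_t$-measurable. A point outside $U_t$ is strictly separated from $U_t$ by some functional in the unit ball. Weak$^*$ convergence in the ball is uniform on compact sets, so one of the $\ell_k$ will do. Thus $\{Y\ne U_t\}$ is covered by the events $A_k=\{b_k>\max_{U_t}\ell_k\}\in\Fcal_t$. On $A_k$ we have $\ell_k(M_t)<b_k\le\sup_{t\le s\le T}\ell_k(M_s)$. By Lemma~\ref{L:mart}, each $A_k$ is null.
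\end{proof}

\subsection{The range of a sticky process}

Let $X$ be an adapted c\`adl\`ag process in a complete separable metric space $(\Xcal,d)$. We assume that
\begin{equation}\label{eq:sticky}
\P\Big(\sup_{t\le s\le T}d(X_s,X_t)\le\varepsilon\ \Big|\ \Fcal_t\Big)>0\qquad\text{for all }t\le T\text{ and }\varepsilon>0,
\end{equation}
which holds if $X$ is sticky in the sense of \citet[Definition~3.1]{L18}. The next result extends his Proposition~5.2 from countable sets to Polish spaces.

\begin{proposition}
Assume \eqref{eq:sticky}, and let $U_t$ be the closure of $\{X_s\colon s\le t\}$. Then \eqref{eq:intro} holds in ${\rm CL}(\Xcal)$.
\end{proposition}

\begin{proof}
Adaptedness and right-continuity follow as in the previous proof. Let $Y$ be $\Fcal_t$-measurable with $U_t\subseteq Y\subseteq U_T$. As $B$ runs through a countable base and $\varepsilon$ through the positive rationals, the events
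\[
A=\{Y\cap B\ne\emptyset,\ d(B,U_t)>\varepsilon\}\in\Fcal_t
\]
cover $\{Y\ne U_t\}$. On the intersection of $A$ with $\{\sup_{t\le s\le T}d(X_s,X_t)\le\varepsilon\}$, the set $U_T$ misses $B$ while $Y$ meets it. This intersection is therefore null, and \eqref{eq:sticky} gives $\P(A)=0$.
\end{proof}

\section{Spaces of closed sets}\label{S:closed}

For a Polish space $\Xcal$, let ${\rm CL}(\Xcal)$ be the complete lattice of closed subsets, including $\emptyset$. It carries the Effros $\sigma$-algebra, which is generated by the sets $\{A\colon A\cap O\ne\emptyset\}$ with $O$ open, and which is standard Borel \citep[Theorem~12.6]{K95}. For a separable Banach space $E$, the complete lattice ${\rm CO}(E)$ of closed convex subsets carries the trace of this $\sigma$-algebra.

\begin{lemma}\label{L:closed}
Both ${\rm CL}(\Xcal)$ and ${\rm CO}(E)$ satisfy {\rm(A1)} and \Asup.
\end{lemma}

\begin{proof}
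For closed sets, $A\subseteq B$ holds exactly when every member of a countable base that meets $A$ also meets $B$. This gives (A1). In ${\rm CL}(\Xcal)$, the supremum $\overline{\bigcup_nA_n}$ meets an open set if and only if some $A_n$ does, which gives \Asup.

For ${\rm CO}(E)$, take measurable maps $e_k\colon{\rm CL}(E)\to E$ such that $(e_k(A))_k$ is a dense sequence in $A$ whenever $A\ne\emptyset$ \citep[Theorem~12.13]{K95}. The supremum $\cconv\bigcup_nA_n$ meets an open set $O$ if and only if $O$ contains a rational convex combination of points $e_k(A_n)$ with $A_n\ne\emptyset$. This is a countable union of measurable conditions.
\end{proof}

\citet[Lemma~6.3]{L18} proves \Ainf\ for ${\rm CL}(\Xcal)$ when $\Xcal$ is $\sigma$-compact, and suggests in Remark~6.4 that this restriction is unnecessary. It is in fact necessary, so removing \Ainf\ from the theory is a real gain. The non-measurability of intersections goes back to \citet{C74}, and we include a short proof.

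\begin{proposition}
The countable intersection map on ${\rm CL}(\Xcal)$ is universally measurable. If $\Xcal$ is not $\sigma$-compact, it is not Borel.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{L:closed}, Corollary~\ref{C:exist}, and Theorem~\ref{T:criterion}. If $\Xcal$ is not $\sigma$-compact, it contains a closed copy of $\N^\N$ by Hurewicz's theorem \citep[Theorem~7.10]{K95}. For a tree $\theta$ on $\N$, let $A_n(\theta)$ be the closed set of $x\in\N^\N$ whose first $n$ terms form a node of $\theta$. It meets an open set $O$ if and only if $\theta$ has a node of length $n$ whose cylinder meets $O$, so $\theta\mapsto A_n(\theta)$ is Borel. But $\bigcap_nA_n(\theta)\ne\emptyset$ if and only if $\theta$ has an infinite branch, and the set of such trees is not Borel \citep[Theorem~27.1]{K95}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Azouzi et~al.(2023)]{ABCM23}
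Y.~Azouzi, M.~A. Ben~Amor, D.~Cherif, and M.~Masmoudi.
Conditional supremum in Riesz spaces and applications.
arXiv:2303.09868, 2023.

\bibitem[Barron et~al.(2003)]{BCJ03}
E.~N. Barron, P.~Cardaliaguet, and R.~Jensen.
Conditional essential suprema with applications.
{\em Appl. Math. Optim.}, 48:229--253, 2003.

\bibitem[Christensen(1974)]{C74}
J.~P.~R. Christensen.
{\em Topology and Borel Structure}.
North-Holland, 1974.

\bibitem[Dellacherie and Meyer(1978)]{DM78}
C.~Dellacherie and P.-A. Meyer.
{\em Probabilities and Potential}.
North-Holland, 1978.

\bibitem[Friedman(1981)]{F81}
H.~Friedman.
On the necessary use of abstract set theory.
{\em Adv. Math.}, 41:209--280, 1981.

\bibitem[Hess et~al.(2014)]{HSC14}
C.~Hess, R.~Seri, and C.~Choirat.
Essential intersection and approximation results for robust optimization.
{\em J. Nonlinear Convex Anal.}, 15:979--1002, 2014.

\bibitem[Kabanov and L\'epinette(2013)]{KL13}
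Y.~Kabanov and E.~L\'epinette.
Essential supremum with respect to a random partial order.
{\em J. Math. Econom.}, 49:478--487, 2013.

\bibitem[Kechris(1995)]{K95}
A.~S. Kechris.
{\em Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[Larsson(2018)]{L18}
M.~Larsson.
Conditional infimum and recovery of monotone processes.
arXiv:1802.08628, 2018.

\bibitem[L\'epinette and Molchanov(2017)]{LM17}
E.~L\'epinette and I.~Molchanov.
Conditional cores and conditional convex hulls of random sets.
arXiv:1711.10303, 2017.

\bibitem[Martin and Solovay(1970)]{MS70}
D.~A. Martin and R.~M. Solovay.
Internal Cohen extensions.
{\em Ann. Math. Logic}, 2:143--178, 1970.

\bibitem[Mycielski(1967)]{M67}
J.~Mycielski.
Algebraic independence and measure.
{\em Fund. Math.}, 61:165--169, 1967.

\end{thebibliography}

\end{document}
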